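# One secret bit per pulse from a single two-mode squeezer in device-independent quantum key distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** An automated search over Gaussian optical circuits with one click detector per party has produced lossless device-independent key rates of 0.914 bit per heralded event, and 0.460 bit per pulse without heralding. We show that the optimal rate for such circuits is one bit per pulse, and that it is approached with a single two-mode squeezer and no heralding. The parties only need more choices of local displacement and squeezing. We prove that the resulting statistics self-test the two-mode squeezed vacuum, whereas two settings on Alice's side cannot give more than 0.727 bit. If photons are counted in the key rounds, the rate approaches the entanglement entropy of the source, which is optimal even for trusted devices. Every rate below these limits is reached with finitely many settings, tolerates a nonzero amount of loss and noise, and is secure against general attacks.

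---

***Introduction –*** Quantum key distribution lets two distant parties, Alice and Bob, establish a key that is secret from an eavesdropper, Eve [1]. Its device-independent version (DIQKD) derives secrecy from the observed statistics, without a model of the source or the detectors [2]. It has been demonstrated with trapped ions [3]. A purely photonic realization is attractive, but squeezers emit a random number of photon pairs, and click detectors do not implement qubit measurements. These two facts reduce the key rate even when no photon is lost.

Valcarce, Sekatski, Gouzien, Melnikov and Sangouard [4] used reinforcement learning to look for better arrangements of Gaussian operations and click detectors. They found a heralded circuit with a high rate and an unheralded one with a high tolerance to loss. Lanore *et al.* [5] later analysed a simplified form of the second circuit using its full statistics, including finite-size effects. Other proposals add a heralding station to extend the distance [6], or use single-photon sources to herald polarization qubits [7]. Rates of one bit and more per round are known for abstract measurements [8]. To our knowledge, it has remained open how much key a single squeezer can deliver when it is measured with Gaussian operations and photon detection.

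Here we answer this question in the limit of low loss. Neither the multi-pair emission nor the click detectors impose any penalty. What limits the unheralded circuits of Refs. [4, 5] is that Alice has only two settings. Our results concern the key rate, and we do not lower the critical detection efficiency.

***DIQKD protocol –*** Each pulse of the source is a round, and no round is discarded. Both parties have a finite set of settings, one of which is called $0$. In most rounds they both use setting $0$, and their outcomes $A$ and $B$ form the raw keys. In a small random fraction of rounds they choose their settings at random and publish the outcomes, which gives an estimate of the statistics $\nu$. One-way error correction and privacy amplification follow. The asymptotic key rate is [9]

$$r=\inf H(A|E)-H(A|B),\tag{1}$$

where the infimum runs over all states and measurements that produce $\nu$, and $E$ is Eve's quantum system. Logarithms are in base 2, and $h$ is the binary entropy.

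***Photonic circuit under consideration –*** A two-mode squeezer with parameter $r_s$ prepares

$$|\psi_\lambda\rangle=\sqrt q\sum_{n\ge0}\lambda^n|n,n\rangle,\qquad \lambda=\tanh r_s\in(0,1),\quad q=1-\lambda^2 .$$

Each party applies a displacement and a single-mode squeezer to its mode, and then a click detector. This is the loss-tolerant circuit of Ref. [4], with a local squeezer on both sides. A setting is a real pair $\theta=(\alpha,\tau)$ with $|\tau|<1$. The no-click event is the projector $\Pi_\theta$ onto the unnormalized vector

$$|\theta\rangle=e^{\alpha a^\dagger+\tau a^{\dagger2}/2}|0\rangle .\tag{2}$$

We write $s\theta=(s\alpha,s^2\tau)$, $K(\theta,\varphi)=\langle\theta|\varphi\rangle$ and $N(\theta)=K(\theta,\theta)$. The single and joint no-click probabilities are (Appendix A)

$$p(\theta)=q\,\frac{N(\lambda\theta)}{N(\theta)},\qquad p(\theta,\varphi)=q\,\frac{K(\theta,\lambda\varphi)^2}{N(\theta)N(\varphi)} .\tag{3}$$

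At the key setting $0=(0,0)$ no operation is applied. For this setting only, we also allow a counter with outcome $\min(n,d)$, where $n$ is the photon number. We call its projectors $m_0,\dots,m_d$. The click detector is the case $d=1$. The two key outcomes are always equal, and their entropy is

$$H_d=h(\lambda^2)\,\frac{1-\lambda^{2d}}{1-\lambda^2}.\tag{4}$$

***Reference circuits –*** Without loss, the usual polarization setup gives a rate of 0.252 [10]. The two-mode circuit of Ref. [4] gives 0.460. The three-mode circuit of Ref. [4] gives 0.914 per heralded event. Such events are rare, since the tabulated parameters of its heralding squeezers are about $2\times10^{-5}$. In all these protocols, and in Ref. [5], Alice has two settings.

***Design of the settings –*** Fix any integer $i_0\ge1$. Both parties use the grid

$$\Theta_L=\{0\}\cup\{(\lambda^i,\lambda^j):\ i_0\le i,j\le L\},\qquad \Theta=\bigcup_L\Theta_L .\tag{5}$$

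A large $i_0$ makes all local operations arbitrarily weak. The grid has two useful properties.

First, $\Theta$ is closed under $\theta\mapsto\lambda\theta$. If one party has no click at $\theta$, the other has no click at $\lambda\theta$. These are zero-probability constraints of the kind used in Hardy's argument and its ladder version [11].

Second, the settings accumulate at $0$ in two parameters. Finite differences of the statistics then isolate the coherence between the vacuum and the $m$-photon state, for every $m$. This allows us to reconstruct the Fock basis inside the untrusted devices, one level at a time.

Displacement-based Bell tests go back to Ref. [12]. Known self-tests of general pure states use measurements that act on pairs of neighbouring Schmidt levels [13]. Coladangelo and Stark [14] applied such measurements to the very state $\psi_\lambda$, to separate finite- from infinite-dimensional correlations. Those measurements are not Gaussian operations followed by photon detection. That arbitrarily weak nonlocality can certify a perfect key was shown in Ref. [8].

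***Results –*** A *realization* consists of a unit vector $\psi$ in a Hilbert space $\mathcal H$ and of projective measurements, with Alice's commuting with Bob's. The usual purification and dilation reduce general devices to this form. We write $P_\theta$ and $Q_\theta$ for the no-click projectors, and $M_0=P_0,M_1,\dots,M_d$ for Alice's key projectors. An *operator of Eve* is a bounded operator that commutes with all the measurements.

**Theorem 1 (self-testing).** *Suppose that a realization reproduces the ideal statistics for all settings in $\Theta$. Then there is an isometry $V$ from the two-mode Fock space into $\mathcal H$ such that*

$$V\psi_\lambda=\psi,\quad P_\theta V=V(\Pi_\theta\otimes 1),\quad Q_\theta V=V(1\otimes\Pi_\theta),\quad M_aV=V(m_a\otimes1).$$

*Moreover, $V^\dagger FV$ is a multiple of the identity for every operator $F$ of Eve. In particular, Eve is uncorrelated with the key outcome.*

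The proof is in Appendix B. It uses no tensor product structure and no bound on dimension or energy. This lets us pass to finitely many settings and imperfect devices.

**Theorem 2 (achievable rate).** *For all $\lambda$, $d$ and $\varepsilon>0$, there are a finite $L$, a tolerance $\Delta>0$ and an affine function $g$ of the statistics on $\Theta_L$ with the following properties.*

1. *Every realization with statistics $\nu$ satisfies $H(A|E)\ge g(\nu)$.*
2. *If each probability in $\nu$ is within $\Delta$ of its ideal value, then $r\ge g(\nu)-H(A|B)\ge H_d-\varepsilon$.*

An affine bound such as $g$ is the input required by the entropy accumulation theorem [15]. The standard analysis, carried out for general Bell scores in Ref. [5], therefore gives the same asymptotic rate against general attacks. The statistics depend continuously on loss and dark counts, so small enough imperfections keep them within $\Delta$.

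With click detectors the rate approaches $h(\lambda^2)$. At $\lambda^2=1/2$, which is 7.7 dB of squeezing, this is **one bit per pulse**. No circuit with a binary key outcome can do better, heralded or not. At the value $r_s=0.7417$ used in Ref. [4] for the rate 0.460, the limit is already 0.969.

With counters, $H_d$ tends to $h(\lambda^2)/(1-\lambda^2)$ as $d$ grows. This is the entanglement entropy of $\psi_\lambda$, which bounds the key rate of any protocol, even with trusted devices [16]. It equals two bits at $\lambda^2=1/2$ and is unbounded as $\lambda\to1$. A large balanced array of beamsplitters and click detectors approximates the counter to any accuracy, so these rates need no component outside the set considered in Ref. [4].

The additional settings are necessary.

**Theorem 3 (few settings).** *Consider a lossless circuit in which a pure two-mode Gaussian state is shared, and Alice has $k$ settings, each a single-mode Gaussian unitary followed by a click detector. Let $\sqrt q\,\lambda^n$ be the Schmidt coefficients of the state. For any measurements of Bob, with or without noisy preprocessing, the rate (1) satisfies $r\le1-\lambda^{2k}$. If $k=2$, then $r<0.727$ for every $\lambda$.*

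Theorems 2 and 3 are proved in Appendix C. The table compares the lossless rates.

| Circuit | Heralded | Alice's settings | Key rate |
|---|---|---|---|
| Polarization setup [10] | no | 2 | 0.252 |
| Two-mode circuit [4] | no | 2 | 0.460 |
| Any two-mode circuit (Theorem 3) | no | 2 | $<0.727$ |
| Three-mode circuit [4] | yes | 2 | 0.914 per heralded event |
| This work, click detectors | no | $\Theta_L$ | $\to1$ (optimal) |
| This work, photon counting | no | $\Theta_L$ | $\to h(\lambda^2)/(1-\lambda^2)$ (optimal) |

***Conclusion –*** We have determined the largest device-independent key rate of a lossless two-mode squeezer, both for click detectors and for photon counters. In each case, distrusting the devices costs nothing asymptotically.

The values of $L$ and $\Delta$ come from a compactness argument, and we have no numerical estimate of them. The tolerance may be very small, so we claim no advantage at present-day efficiencies. Theorem 3 suggests that automated searches should treat the number of settings as a design variable. It remains open how much a few extra settings help at realistic loss, and whether displacements alone suffice for Theorem 1.

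---

## Appendix A. Modeling the circuit

### Summary

Expanding Eq. (2) gives $|\theta\rangle=\sum_n c_n(\theta)|n\rangle$ with

$$c_n(\theta)=\sqrt{n!}\sum_{0\le i\le n/2}\frac{\alpha^{n-2i}\tau^i}{(n-2i)!\,i!\,2^i},\qquad c_n(s\theta)=s^nc_n(\theta).\tag{A1}$$

Hence $K(\theta,\varphi)=\sum_nc_n(\theta)c_n(\varphi)$. We have $c_0=1$, and $c_n>0$ on $\Theta\setminus\{0\}$.

The vector $|\theta\rangle$ is proportional to a squeezed vacuum with parameter $-\operatorname{artanh}\tau$, displaced by $\alpha/(1-\tau)$. Undoing these two operations before the detector implements $\Pi_\theta$. By (A1), applying $\langle\theta|$ to one mode of $\psi_\lambda$ leaves the other in $\sqrt q\,|\lambda\theta\rangle$, which gives Eq. (3).

We often use that a convergent power series in $s$ that vanishes at $s=\lambda,\lambda^2,\dots$ has zero coefficients. For example, a vector orthogonal to all $|s\theta\rangle$, with $\theta\in\Theta\setminus\{0\}$ fixed, is zero. So the vectors $|\theta\rangle$, $\theta\in\Theta$, span a dense subspace.

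### Isolating one photon number

**Lemma.** *The functions $c_jc_l$ with $0\le j\le l$ are linearly independent on $\Theta$.*

*Proof.* A polynomial that vanishes on an infinite product grid is zero, so it suffices to prove independence as polynomials. By the scaling in (A1), we may fix $j+l=n$.

Put $C_j=\sqrt{j!}\,c_j$. Its generating function is $G(t)=\sum_jC_jt^j/j!=e^{\alpha t+\tau t^2/2}$. The identity $G(t)G(u)=G(t+u)e^{-\tau tu}$ gives

$$C_jC_l=\sum_{i=0}^{j} i!\binom ji\binom li(-\tau)^i\,C_{n-2i}.$$

The polynomials $\tau^iC_{n-2i}$ have distinct degrees in $\alpha$, so they are independent. The relation above is triangular in $(j,i)$ with nonzero diagonal. ∎

Fix $m\ge1$. By the Lemma, there are finitely many $\varphi_i\in\Theta$ and real weights $w_i$ such that, for $j+l\le m$, the sum $\sum_iw_ic_j(\varphi_i)c_l(\varphi_i)$ equals $1$ if $\{j,l\}=\{0,m\}$ and $0$ otherwise. For a scalar or vector function $f$ on $\Theta$, define

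$$\Phi_s[f]=s^{-m}\sum_iw_i\,f(s\varphi_i),\qquad s\in\{\lambda,\lambda^2,\dots\}.$$

Then

$$\Phi_s[c_m]=1,\qquad \Phi_s[c_j]=0\ \ (j<m),\qquad \Phi_s[c_jc_l]=O(s)\ \ (j,l\ge1).\tag{A2}$$

A term of order $s^m$ in $f$ stays bounded under $\Phi_s$, and a term $o(s^m)$ tends to zero. Expanding in powers of $s$ gives, for fixed $\theta$,

$$\Phi_s[N]\to0,\qquad \Phi_s[K(\theta,\lambda\,\cdot)^2]\to2\lambda^mc_m(\theta)\qquad(s\to0).\tag{A3}$$

## Appendix B. Proof of the self-testing theorem

The statistics (3) are symmetric, so each statement derived from them also holds with the parties exchanged.

### Notation and exact identities

Put $\Psi=\psi/\sqrt q$, $\hat P_\theta=N(\theta)P_\theta$ and $\hat Q_\theta=N(\theta)Q_\theta$. Then $\hat P_\theta^2=N(\theta)\hat P_\theta$, and Eq. (3) reads

$$\langle\Psi|\hat P_\theta\Psi\rangle=N(\lambda\theta),\qquad \langle\Psi|\hat P_\theta\hat Q_\varphi\Psi\rangle=K(\theta,\lambda\varphi)^2.\tag{B1}$$

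Since $p(\lambda\varphi,\varphi)=p(\varphi)$, we have the Hardy constraint

$$P_{\lambda\varphi}\hat Q_\varphi\Psi=\hat Q_\varphi\Psi.\tag{B2}$$

Taking $\varphi=0$ shows that $\Omega:=P_0\Psi=Q_0\Psi$. This is a unit vector. Let $\Psi_1=\Psi-\Omega$, and define

$$x_\theta=\hat P_\theta\Omega=\Omega+\delta_\theta+x^+_\theta,\qquad y_\theta=\hat Q_\theta\Omega=\Omega+\delta'_\theta+y_\theta^+,$$

where $x^+_\theta=(1-P_0)x_\theta$ and $y_\theta^+=(1-Q_0)y_\theta$. In the ideal circuit, $x_\theta=|\theta\rangle|0\rangle$ and $\delta_\theta=0$.

In any realization, $Q_0x_\theta=x_\theta$ and $P_0y_\theta=y_\theta$. Equation (B1) gives $\langle\Omega|x_\theta\rangle=1$ and $\|x_\theta\|^2=N(\theta)$. In particular, $\delta_\theta$ and $\delta'_\theta$ are orthogonal to $\Omega$.

We need two identities:

$$Q_0\hat Q_\varphi x_{\lambda\varphi}=x_{\lambda\varphi}+\hat P_{\lambda\varphi}\delta'_\varphi,\tag{B3}$$

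$$\|\hat Q_\varphi\Psi-\hat Q_\varphi x_{\lambda\varphi}\|^2=N(\varphi)N(\lambda\varphi)\,\langle\delta_{\lambda\varphi}|\delta'_\varphi\rangle.\tag{B4}$$

The first follows by commuting $\hat P_{\lambda\varphi}$ to the left and using $Q_0y_\varphi=\Omega+\delta'_\varphi$.

For the second, put $v=\hat Q_\varphi\Psi$, $w=\hat Q_\varphi\hat P_{\lambda\varphi}\Omega$ and $\kappa=N(\varphi)N(\lambda\varphi)$. By (B1), $\|v\|^2=\kappa$. By (B2), $\langle v|w\rangle=\kappa\langle v|\Omega\rangle=\kappa$. Finally,

$$\|w\|^2=\kappa\langle x_{\lambda\varphi}|y_\varphi\rangle=\kappa\langle P_0x_{\lambda\varphi}|Q_0y_\varphi\rangle=\kappa\big(1+\langle\delta_{\lambda\varphi}|\delta'_\varphi\rangle\big).$$

Expanding $\|v-w\|^2$ gives (B4).

### Reconstructing the Fock basis

We prove the following statement by induction on $m$.

$(I_m)$ *There are vectors $\xi_0=\Omega,\xi_1,\dots,\xi_{m-1}$, orthonormal for the real inner product $\operatorname{Re}\langle\cdot|\cdot\rangle$, such that $P_0\xi_j=0$ for $j\ge1$ and*

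$$\operatorname{Re}\langle\xi_j|x_\theta\rangle=c_j(\theta)\quad\text{for all }\theta\in\Theta .$$

*The same holds for Bob, with vectors $\xi'_j$, the projector $Q_0$ and the vectors $y_\theta$.*

Statement $(I_1)$ was shown above. Assume $(I_m)$. In what follows $\varphi=s\varphi_0$, where $\varphi_0\in\Theta$ is fixed and $s\to0$ along powers of $\lambda$. Estimates on vectors are in norm. The operators $\hat P_\varphi$ and $\hat Q_\varphi$ are bounded uniformly in $s$.

*Step 1: expansion to order $m$.* By $(I_m)$,

$$\Big\|x_\varphi-\sum_{j<m}c_j(\varphi)\xi_j\Big\|^2=N(\varphi)-\sum_{j<m}c_j(\varphi)^2=\sum_{j\ge m}c_j(\varphi)^2=O(s^{2m}).\tag{B5}$$

Applying $P_0$ and $1-P_0$ gives

$$\delta_\varphi=O(s^m),\qquad x_\varphi^+=\sum_{1\le j<m}c_j(\varphi)\xi_j+O(s^m)=O(s).\tag{B6}$$

The same estimates hold for $\delta'_\varphi$ and $y^+_\varphi$. Equations (B3) and (B4) then give

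$$\hat Q_\varphi\Psi=\hat Q_\varphi x_{\lambda\varphi}+O(s^m),\qquad e_\varphi:=Q_0\hat Q_\varphi\Psi-x_{\lambda\varphi}=O(s^m).\tag{B7}$$

By (B2), we also have $P_{\lambda\varphi}e_\varphi=e_\varphi$.

*Step 2: the diagonal blocks are removed by $\Phi_s$.* Fix $\theta\in\Theta$ and write $X=\hat P_\theta$. Inserting $\Psi=\Omega+\Psi_1$ in (B1) gives

$$K(\theta,\lambda\varphi)^2=f_0(\varphi)+f_1(\varphi)+2\operatorname{Re}\langle x_\theta|z_\varphi\rangle,\tag{B8}$$

where

$$f_0=\langle\Omega|X\hat Q_\varphi\Omega\rangle,\qquad f_1=\langle\Psi_1|X\hat Q_\varphi\Psi_1\rangle,\qquad z_\varphi=Q_0\hat Q_\varphi\Psi_1 .$$

We compute $f_0$ in two ways. Since $X$ commutes with $Q_0$, we have $f_0=1+t$, where $t=\langle\Omega|X\delta'_\varphi\rangle$ is real and $O(s^m)$. Since $\hat Q_\varphi^2=N(\varphi)\hat Q_\varphi$, we also have

$$N(\varphi)(1+t)=\langle y_\varphi|Xy_\varphi\rangle=1+2t+O(s^{2m})+\langle y^+_\varphi|Xy^+_\varphi\rangle .$$

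As $N(\varphi)=1+O(s^2)$, solving for $t$ yields

$$f_0=N(\varphi)-\langle y_\varphi^+|Xy_\varphi^+\rangle+O(s^{m+1}).\tag{B9}$$

For $f_1$, apply $1-P_0$ to the first relation in (B7). This gives $\hat Q_\varphi\Psi_1=\hat Q_\varphi x^+_{\lambda\varphi}+O(s^m)$. Since $x^+_{\lambda\varphi}=O(s)$,

$$f_1=\frac{\langle\hat Q_\varphi\Psi_1|X\hat Q_\varphi\Psi_1\rangle}{N(\varphi)}=\langle x^+_{\lambda\varphi}|XQ_0\hat Q_\varphi x^+_{\lambda\varphi}\rangle+O(s^{m+1}).$$

Applying $1-P_0$ to (B3) gives $Q_0\hat Q_\varphi x^+_{\lambda\varphi}=x^+_{\lambda\varphi}+O(s^m)$. Therefore

$$f_1=\langle x^+_{\lambda\varphi}|Xx^+_{\lambda\varphi}\rangle+O(s^{m+1}).\tag{B10}$$

By (B6), the quadratic forms in (B9) and (B10) are, up to $O(s^{m+1})$, fixed linear combinations of products $c_j(\varphi)c_l(\varphi)$ with $j,l\ge1$. Their coefficients are unknown, but (A2) and (A3) show that $\Phi_s[f_0]\to0$ and $\Phi_s[f_1]\to0$ whatever they are. Applying $\Phi_s$ to (B8), we obtain

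$$\operatorname{Re}\langle x_\theta|\Phi_s[z]\rangle\to\lambda^mc_m(\theta)\quad\text{for every }\theta\in\Theta.\tag{B11}$$

*Step 3: the new vector.* Since $\Psi_1=(1-P_0)\Psi$,

$$z_\varphi=(1-P_0)(x_{\lambda\varphi}+e_\varphi)=\sum_{1\le j<m}\lambda^jc_j(\varphi)\xi_j+O(s^m).\tag{B12}$$

By (A2), the vectors $\Phi_s[z]$ are bounded. Let $\zeta$ be their weak limit along a subsequence. Then $P_0\zeta=0$, and (B11) gives

$$\operatorname{Re}\langle x_\theta|\zeta\rangle=\lambda^mc_m(\theta)\quad\text{for every }\theta\in\Theta.\tag{B13}$$

*Step 4: its norm.* Let $\mathcal S$ be the closure of the set of vectors $R\Psi$, where $R$ is a polynomial in Bob's projectors. It contains $z_\varphi=Q_0\hat Q_\varphi(1-Q_0)\Psi$. A closed subspace is weakly closed, so it also contains $\zeta$. Now

$$\|(P_\varphi-P_0)\psi\|^2=\|(P_\varphi-Q_0)\psi\|^2=p(\varphi)+p(0)-2p(\varphi,0)\to0 .$$

The operators $P_\varphi-P_0$ are uniformly bounded and commute with every $R$, so they tend to zero strongly on $\mathcal S$. Hence $P_{\lambda\varphi}\zeta\to P_0\zeta=0$, and

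$$\langle\zeta|e_\varphi\rangle=\langle P_{\lambda\varphi}\zeta|e_\varphi\rangle=o(s^m).$$

With (B12) and (B13), this gives

$$\operatorname{Re}\langle\zeta|z_\varphi\rangle=\lambda^mc_m(\lambda\varphi)+o(s^m)=\lambda^{2m}c_m(\varphi)+o(s^m).$$

We apply $\Phi_s$ and take the limit along the subsequence. The result is $\|\zeta\|^2=\lambda^{2m}$.

So $\xi_m=\zeta/\lambda^m$ is a unit vector with $P_0\xi_m=0$ and $\operatorname{Re}\langle\xi_m|x_\theta\rangle=c_m(\theta)$. Pairing it with the expansion (B5) gives

$$\sum_{j<m}s^jc_j(\varphi_0)\operatorname{Re}\langle\xi_m|\xi_j\rangle=O(s^m).$$

Taking $\varphi_0\ne0$ shows that $\operatorname{Re}\langle\xi_m|\xi_j\rangle=0$ for all $j<m$. The same construction applies to Bob, which proves $(I_{m+1})$.

### Construction of the isometry

Let $m\to\infty$ in the equality in (B5), which holds for every setting. This gives $x_\theta=\sum_nc_n(\theta)\xi_n$. Hence

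$$\delta_\theta=\delta'_\theta=0,\qquad \operatorname{Re}\langle x_\theta|x_\gamma\rangle=K(\theta,\gamma).$$

Equations (B3) and (B4) now say that

$$\hat Q_\varphi\Psi=\hat Q_\varphi x_{\lambda\varphi},\qquad Q_0\hat Q_\varphi\Psi=Q_0\hat Q_\varphi x_{\lambda\varphi}=x_{\lambda\varphi}.\tag{B14}$$

Put $\gamma=\lambda\varphi$. From (B1) and (B14),

$$K(\theta,\gamma)^2=\frac{\langle\hat Q_\varphi\Psi|\hat P_\theta\hat Q_\varphi\Psi\rangle}{N(\varphi)}=\langle x_\gamma|\hat P_\theta Q_0\hat Q_\varphi x_\gamma\rangle=\langle x_\gamma|\hat P_\theta x_\gamma\rangle .$$

Thus $\|\hat P_\theta x_\gamma\|^2=N(\theta)K(\theta,\gamma)^2$. We also have $\operatorname{Re}\langle x_\theta|\hat P_\theta x_\gamma\rangle=N(\theta)K(\theta,\gamma)$ and $\|x_\theta\|^2=N(\theta)$. Expanding the squared norm of the difference shows that

$$\hat P_\theta x_\gamma=K(\theta,\gamma)\,x_\theta .\tag{B15}$$

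For $\gamma=s\gamma_0$, both sides are power series in $s$. So (B15) extends from $\gamma\in\lambda\Theta$ to all $\gamma\in\Theta$. Applying $P_0$ gives $P_0\hat P_\theta\hat P_\gamma\Omega=K(\theta,\gamma)\Omega$, and likewise for Bob.

For any operator $F$ of Eve, it follows that

$$\langle\hat P_\theta\hat Q_\varphi\Omega|F\hat P_{\theta'}\hat Q_{\varphi'}\Omega\rangle=K(\theta,\theta')K(\varphi,\varphi')\,\langle\Omega|F\Omega\rangle .$$

The case $F=1$ shows that $V|\theta\rangle|\varphi\rangle=\hat P_\theta\hat Q_\varphi\Omega$ extends to an isometry. The general case gives $V^\dagger FV=\langle\Omega|F\Omega\rangle\,1$. Equation (B15) and its counterpart for Bob give the stated relations for $P_\theta$ and $Q_\theta$.

Finally, by (B14) and (B15),

$$\langle\hat P_\theta\hat Q_\varphi\Omega|\Psi\rangle=\langle x_\theta|x_{\lambda\varphi}\rangle=K(\theta,\lambda\varphi).$$

This means that $V^\dagger\psi=\psi_\lambda$. Both vectors have norm one, so $\psi=V\psi_\lambda$.

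### The key measurement

For $d=1$ we have $M_0=P_0$, and nothing more is needed. In general, $V^\dagger M_aV$ commutes with every $1\otimes\Pi_\varphi$. The vectors $|\varphi\rangle$ span a dense subspace and no two are orthogonal, so only scalars commute with all the $\Pi_\varphi$. Hence $V^\dagger M_aV=\mu_a\otimes1$ with $0\le\mu_a\le1$.

The probability that Alice obtains $a$ and Bob has no click at $\varphi$ takes its ideal value. Therefore

$$\sum_{j,l}\lambda^{j+l}c_j(\varphi)c_l(\varphi)\,\langle j|\mu_a-m_a|l\rangle=0\quad\text{for all }\varphi\in\Theta .$$

We separate the degrees $j+l$ by scaling and apply the Lemma. This shows that $\mu_a$ and $m_a$ have the same diagonal entries, each equal to $0$ or $1$. Together with $0\le\mu_a\le1$, this forces $\mu_a=m_a$.

Since $m_a$ is a projector, $\|M_aVu\|=\|V^\dagger M_aVu\|$ for every vector $u$. So $M_aV=V(m_a\otimes1)$. Writing $p_a=\langle\psi_\lambda|m_a\otimes1|\psi_\lambda\rangle$, we conclude that

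$$\langle\psi|FM_a\psi\rangle=p_a\langle\psi|F\psi\rangle\tag{B16}$$

for every operator $F$ of Eve. ∎

## Appendix C. Key rates

### Proof of Theorem 2

Fix $\epsilon>0$. We claim that there are $L$ and $\Delta_0>0$ such that every realization whose statistics on $\Theta_L$ are within $\Delta_0$ of the ideal ones satisfies

$$|\langle FM_a\rangle-p_a\langle F\rangle|\le\epsilon\tag{C1}$$

for all $a$ and all operators $0\le F\le1$ of Eve. We use the compactness argument that underlies the convergence of the hierarchy of Ref. [17].

Suppose the claim fails. Then there is a sequence of realizations and operators $F$ that violate (C1) for one fixed $a$, with $L\to\infty$ and $\Delta_0\to0$. Set the no-click projectors of the missing settings to zero.

Each member of the sequence defines a state on the universal C*-algebra generated by the measurements and by one operator $0\le F\le1$, with the required commutation relations. The state space is weak-* compact, so the sequence has a limit point. Its Gelfand–Naimark–Segal representation is a realization with the ideal statistics on all of $\Theta$. It satisfies $|\langle FM_a\rangle-p_a\langle F\rangle|\ge\epsilon$, which contradicts (B16). This proves the claim.

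By (C1), the state $\rho_{AE}$ is within trace distance $T=(d+1)\epsilon$ of $\sum_ap_a|a\rangle\langle a|\otimes\rho_E$. For $T\le1$, the continuity bound of Ref. [18], which does not depend on the dimension of $E$, gives

$$H(A|E)\ge H_d-2T\log(d+1)-(1+T)\,h\!\left(\frac{T}{1+T}\right).$$

Choose $\epsilon$ so that the right side is at least $H_d-\varepsilon/3$.

Let $f(\nu)=\inf H(A|E)$, with $f=+\infty$ if $\nu$ has no realization. This function is nonnegative. It is convex, because Eve can mix two attacks and remember which one she used. It is at least $H_d-\varepsilon/3$ in a neighbourhood of the ideal statistics $\nu_*$.

The lower semicontinuous hull of such a function is the supremum of its affine minorants. So there is an affine $g\le f$ with $g(\nu_*)\ge H_d-\varepsilon/2$. Finally, $g$ and $H(A|B)$ are continuous in $\nu$, and $H(A|B)=0$ at $\nu_*$. A small enough $\Delta$ therefore gives the second statement. ∎

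### Proof of Theorem 3

A pure two-mode Gaussian state equals some $\psi_\lambda$ up to local Gaussian unitaries [19]. Alice's $k$ no-click projectors have rank one. Let $\Pi$ project onto the span of their ranges.

Eve measures $\{\Pi,1-\Pi\}$ on Alice's mode, records the result in $E$ and forwards the mode. The statistics do not change, because $\Pi$ commutes with all of Alice's measurements. If $A'$ is Alice's bit after any noisy preprocessing, then

$$r\le H(A'|E)-H(A'|B)\le I(A':B|E)\le I(A:B|E).$$

When Eve finds $1-\Pi$, Alice's detector always clicks, so this branch contributes nothing.

When Eve finds $\Pi$, the parties share a pure state. Let $\mu_0\ge\dots\ge\mu_{k-1}$ be the $k$ largest eigenvalues of $\Pi\rho_A\Pi$, and let $w=\sum_n\mu_n$ be the probability of this branch. Eigenvalue interlacing gives $\mu_n\le q\lambda^{2n}$. Since $A$ is a bit, $r\le w\le1-\lambda^{2k}$.

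The Holevo bound also gives $r\le\sum_n\mu_n\log(w/\mu_n)$. This expression is nondecreasing in each $\mu_n$. For $k=2$ and $t=\lambda^2$, it follows that

$$r\le(1-t)\big[(1+t)\log(1+t)-t\log t\big].$$

The bracket is concave in $t$, so it lies below its tangent at $t=3/8$. That tangent is $u+vt$, with $u=\log(11/8)$ and $v=\log(11/3)$. Hence

$$r\le\max_t\,(1-t)(u+vt)=\frac{(u+v)^2}{4v}<0.727 .\qquad∎$$
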